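# $x+by=z+bw$ IS COMMON FOR UP TO $b^{1+o(1)}$ COLORS, BUT NOT FOR MORE!

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 05D10, 11B30.*

**Abstract:** A linear equation is *$q$-common* if random $q$-colorings of $[1,n]$ asymptotically minimize its number of monochromatic solutions. For fixed positive integers $a_1,\dots,a_m$, we prove that the largest $q$ for which
$$bx_0+a_1x_1+\dots+a_mx_m=by_0+a_1y_1+\dots+a_my_m \tag{1}$$
is $q$-common equals $b^{1+o(1)}$ as $b\to\infty$. So commonness over the integers depends on the number of colors, which answers a question of Wijaya.

**Lexington, Kentucky, 2025:** Call an equation in $K$ variables $q$-common if, in every $q$-coloring of $[1,n]$, a proportion at least $q^{1-K}-o(1)$ of its solutions is monochromatic. Robertson and Zeilberger [RZ] and Schoen [S] showed that $x+y=z$ is not 2-common. Costello and Elvin [CE] showed that the *additive tuples* $x_0+\dots+x_m=y_0+\dots+y_m$ are. Dong, Mani, Pham and Tidor [DMPT] knew no other examples, and asked which of the equations (1) are 2-common. Wijaya [W] proved that an equation that fails for $q$ colors also fails for $q+1$, and ended with the following

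**Problem:** Is there a linear equation that is $q$-common for some $q\ge2$, but is not $q'$-common for some $q'>q$?

In outline, our argument resembles that of [RZ]: turn the count into a calculus problem, vary the coloring, and use a recurrence that recovers the coloring piece by piece. Their Ping-Pong recurrence moves between the two ends of the interval. Ours moves between frequency scales.

Let $m\ge1$, $K=2m+2$, $\lambda_0=1$ and $\lambda_j=a_j/b$. For a bounded function $\varphi$ on $[0,1]$ put
$$\hat\varphi(z)=\int_0^1\varphi(x)e^{-2\pi izx}dx,\qquad P_\varphi(z)=\prod_{j=0}^m\hat\varphi(\lambda_jz),\qquad t(\varphi)=\int_{\mathbb R}|P_\varphi(\theta)|^2d\theta .$$
The transform of $\varphi=1$ is $S(z)=\Gamma(z)/(2\pi iz)$, where $\Gamma(z)=1-e^{-2\pi iz}$. Equation (1) is $q$-common exactly when the answer is yes in the next question.

**Calculus Problem:** Is
$$\Delta:=\sum_{c=1}^q t(\varphi_c)-q\,t(1)\ \ge\ 0$$
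for all measurable $\varphi_1,\dots,\varphi_q\ge0$ on $[0,1]$ with $\sum_c\varphi_c=q$?

**Proof of equivalence:** Divide (1) by the gcd of its coefficients, which leaves the $\lambda_j$ unchanged. For continuous $\varphi$, Riemann sums and Fourier inversion give
$$\sum_{\text{solutions in }[1,n]}\ \prod_j\varphi(x_j/n)\varphi(y_j/n)=\big(t(\varphi)/b+o(1)\big)n^{K-1}.$$
Suppose $\Delta<0$. Since $t$ is continuous in $L^2$, we may take the $\varphi_c$ continuous. Give each $x$, independently, the color $c$ with probability $\varphi_c(x/n)/q$. Only $O(n^{K-2})$ solutions have a repeated entry, so the expected monochromatic proportion tends to $q^{-K}\sum_c t(\varphi_c)/t(1)<q^{1-K}$.

Conversely, given color classes $A_c\subseteq[1,n]$, let $\varphi_{c,n}$ equal $q$ on the cells $((x-1)/n,x/n]$ with $x\in A_c$, and $0$ elsewhere. The number of solutions in $A_c$ is
$$\int_{-1/2}^{1/2}\prod_j\Big|\sum_{x\in A_c}e^{-2\pi ib\lambda_jx\theta}\Big|^2d\theta\ \ge\ \frac{n^{K-1}}{b\,q^K}\int_{|\theta|\le bn/2}|P_{\varphi_{c,n}}(\theta)|^2d\theta .$$
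Any sequence of colorings has a subsequence along which each $\varphi_{c,n}$ has a weak-$*$ limit $\varphi_c$. The transforms then converge pointwise. If $\Delta\ge0$, Fatou's lemma gives a monochromatic proportion of at least $q^{1-K}-o(1)$. ∎

Adjoining $\varphi_{q+1}=1$ does not change $\Delta$, which recovers Wijaya's monotonicity. So there is a threshold $q^*\le\infty$ such that (1) is $q$-common if and only if $q\le q^*$.

**Varying the Coloring:** Put
$$\Lambda=\sum_{j=1}^m\lambda_j,\qquad \lambda=\max_{1\le j\le m}\lambda_j,\qquad \eta=\lambda\prod_{j=1}^m(\lambda/\lambda_j)^2 .$$
Then $\lambda\le\eta$ and $\Lambda\le m\eta$. We first show that $\Delta\ge0$ whenever $q\eta\le c_m$, for a small enough constant $c_m>0$. In this part, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $m$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

The function $P_\varphi$ is the transform of the convolution $\mu_\varphi$ of the functions $\lambda_j^{-1}\varphi(x/\lambda_j)$. This convolution is supported in $[0,1+\Lambda]$ and has integral $(\int\varphi)^{m+1}$, and $t(\varphi)=\|\mu_\varphi\|^2$. Also $0\le\mu_1\le1$, with $\mu_1=1$ on $[\Lambda,1]$. Hence $1/2\le t(1)\le1$.

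Suppose that $\Delta<0$. Let $\alpha_c=\int\varphi_c$ and $V=\sum_c(\alpha_c-1)^2$. By Cauchy–Schwarz, $t(\varphi_c)\ge\alpha_c^K/(1+\Lambda)$. Since $\alpha^K\ge1+K(\alpha-1)+(\alpha-1)^2$ for $\alpha\ge0$, and $\sum\alpha_c=q$, we get
$$V\le\sum_c\alpha_c^K-q\le q\Lambda\le1/4 .$$
Thus every $\alpha_c$ lies in $[1/2,3/2]$.

To a bounded probability density $\psi$ on $[0,1]$ attach the functions
$$F=\hat\psi-S,\qquad u=F/S,\qquad E=P_\psi-P_1,\qquad e=E/P_1 .$$
A subscript $c$ will mean that $\psi=\psi_c:=\varphi_c/\alpha_c$. For almost every real $\theta$,
$$1+e_c(\theta)=\prod_{j=0}^m\big(1+u_c(\lambda_j\theta)\big),\qquad \sum_c\alpha_cu_c(\theta)=0. \tag{2}$$
Expanding the square,
$$t(\varphi_c)=\alpha_c^K\big(t(1)+2L_c+\|E_c\|^2\big),\qquad L_c=\mathrm{Re}\int|P_1|^2e_c=\int\mu_1(\mu_{\psi_c}-\mu_1).$$
As $\mu_{\psi_c}-\mu_1$ has integral zero, we may replace the first $\mu_1$ by $\mu_1-1$ on $[0,1+\Lambda]$. This gives $|L_c|\le\sqrt{2\Lambda}\,\|E_c\|$. Let $Y=\sum_c\|E_c\|^2$. Since $|\alpha_c^K-\alpha_c|\lesssim|\alpha_c-1|$,
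$$\Delta\ \ge\ \tfrac12V+2^{-K}Y-O\big(\sqrt{\Lambda VY}\big)+2\sum_c\alpha_cL_c. \tag{3}$$

To treat the last sum, define $U,T\ge0$ by
$$U(\theta)^2=\sum_c\sum_{j=1}^m\min\big(1,|u_c(\lambda_j\theta)|^2\big),\qquad T(\theta)^2=\sum_c|e_c(\theta)|^2 .$$
We claim that, almost everywhere,
$$\Big|\sum_c\alpha_ce_c\Big|\lesssim\sqrt q\,UT+U^2 .$$
If $U\ge1/(4m)$, this is Cauchy–Schwarz. Otherwise the numbers $\rho_c=\sum_{j\ge1}|u_c(\lambda_j\theta)|$ satisfy $\rho_c\le1/4$ and $\sum\rho_c^2\le mU^2$. The first identity in (2) gives $u_c(\theta)=O(|e_c|+\rho_c)$, and then
$$e_c(\theta)=\sum_{j=0}^mu_c(\lambda_j\theta)+O\big(\rho_c|e_c|+\rho_c^2\big).$$
Multiply by $\alpha_c$ and sum over $c$. The linear terms vanish by the second identity in (2), and the claim follows.

Let $Z=\int|P_1|^2U^2$, and note that $\int|P_1|^2T^2=Y$. Now (3) becomes
$$\Delta\ \ge\ \tfrac12V+2^{-K}Y-O\big(\sqrt{\Lambda VY}+\sqrt{qYZ}+Z\big). \tag{4}$$
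It remains to bound $Z$ by $Y$. For this we must recover a single density $\psi$ from its error $E$.

**Ping-Pong Between Scales:** Let $G(z)=\prod_{j=1}^m(1+u(\lambda_jz))$. The definition of $E$ rearranges to
$$F(z)=\frac1{G(z)}\left(\frac{E(z)}{\prod_{j=1}^mS(\lambda_jz)}+S(z)\big(1-G(z)\big)\right). \tag{5}$$
This expresses $F(z)$ through $E(z)$ and the values of $F$ at the much smaller points $\lambda_jz$.

There are two obstacles. The denominators $S(\lambda_jz)$ have real zeros, so we go around them in the complex plane. Also $G$ may be tiny, so we truncate. Write $\langle z\rangle=1+|z|$, and for $k\in\mathbb Z$ let
$$B_k=\langle k\rangle\max_{z\in\mathbb C,\ |z-k|\le1}|F(z)|,\qquad M_k=\min(1,B_k).$$

**What the Recurrence Gives:** *If $\lambda$ is small enough in terms of $m$, then every bounded probability density $\psi$ on $[0,1]$ satisfies*
$$X:=\sum_{k\in\mathbb Z}M_k^2\langle k\rangle^{-K}\ \lesssim\ \|E\|^2. \tag{6}$$

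**Proof:** Let $R=2m+2$ and $\mathbb Z^*=\mathbb Z\setminus\{0\}$. On the strip $|\mathrm{Im}\,z|\le R$ we have $|S(z)|\asymp\mathrm{dist}(z,\mathbb Z^*)/\langle z\rangle$.

Put $H_k=\max_{|z-k|\le R}|E(z)|$. Since $E$ is the transform of a function supported in $[0,2]$, we have $\int|E(x+iy)|^2dx\le e^{8\pi|y|}\|E\|^2$. The mean value inequality on unit discs then yields the Plancherel–Pólya bound
$$\sum_kH_k^2\lesssim\|E\|^2 .$$

Fix $k$. For $1\le j\le m$, at most one point of $\lambda_j^{-1}\mathbb Z^*$ lies within $R+1$ of $k$. So some circle $\mathcal C_k$, with center $k$ and radius in $[1,R]$, has distance at least $1$ from all these $m$ sets: each set excludes an interval of radii of length at most $2$.

Let $k_j$ be an integer nearest to $\lambda_jk$, and let $D_{k,j}=1+\mathrm{dist}(k,\lambda_j^{-1}\mathbb Z^*)$. Always $\lambda_jD_{k,j}\le2$, and $\lambda_jD_{k,j}\ge1/2$ when $k_j=0$. For $z\in\mathcal C_k$ we have $|\lambda_jz-k_j|\le1$, and therefore
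$$|S(\lambda_jz)|\gtrsim\frac{\lambda_jD_{k,j}}{\langle\lambda_jk\rangle}\gtrsim\frac1{\langle k\rangle},\qquad |u(\lambda_jz)|\lesssim\frac{B_{k_j}}{\lambda_jD_{k,j}}. \tag{7}$$

Let $\sigma_k=\max_{z\in\mathcal C_k}\sum_{j\ge1}|u(\lambda_jz)|$. If $\sigma_k\le1/4$, then $|G-1|\le2\sigma_k\le1/2$ on $\mathcal C_k$. By (5) and (7), $|F|\lesssim\langle k\rangle^mH_k+\sigma_k/\langle k\rangle$ on $\mathcal C_k$. As $F$ is entire, this also holds inside the circle. Hence
$$M_k\lesssim\langle k\rangle^{m+1}H_k+\min(1,\sigma_k). \tag{8}$$
If $\sigma_k>1/4$, then (8) is trivial, because $M_k\le1$. By (7) and $\lambda_jD_{k,j}\le2$, we obtain in all cases
$$M_k\lesssim\langle k\rangle^{m+1}H_k+\sum_{j=1}^m\frac{M_{k_j}}{\lambda_jD_{k,j}}. \tag{9}$$

The recurrence starts at $k=0$. Since $\psi$ is a probability density, $F(0)=0$ and $B_0\le2e^{2\pi}$. Thus $B_0\lesssim M_0$, and Schwarz's lemma gives
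$$|F(z)|\lesssim|z|M_0\qquad(|z|\le1). \tag{10}$$
So $\sigma_0\lesssim\lambda M_0$. For small $\lambda$, (8) now gives $M_0\lesssim H_0\lesssim\|E\|$.

Square (9), multiply by $\langle k\rangle^{-K}$, and sum over $k$. The terms $H_k$ contribute $O(\|E\|^2)$. For each $j$, the terms with $k_j=0$ contribute $O(M_0^2)$. If $k_j=l\ne0$, then $|k|\ge\langle l\rangle/(4\lambda_j)$ and $D_{k,j}=1+|k-l/\lambda_j|$. The sum of $D_{k,j}^{-2}$ over these $k$ is $O(1)$, so together they contribute $O(\lambda_j^{K-2}M_l^2\langle l\rangle^{-K})$. Altogether,
$$X\lesssim\|E\|^2+\lambda^{K-2}X .$$
Since $X$ is finite and $K\ge4$, the last term can be absorbed. ∎

**With Few Colors, Random Cannot Be Beaten:** Fix $j\ge1$ and substitute $\xi=\lambda_j\theta$:
$$\int|P_1(\theta)|^2\min\big(1,|u(\lambda_j\theta)|^2\big)d\theta=\frac1{\lambda_j}\int\min\big(|S(\xi)|^2,|F(\xi)|^2\big)\prod_{0\le l\le m,\ l\ne j}\Big|S\Big(\frac{\lambda_l\xi}{\lambda_j}\Big)\Big|^2d\xi .$$
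On the real line $|S(\xi)|\le\min(1,1/|\xi|)$. On $|\xi-k|\le1/2$ with $k\ne0$, the minimum in the integrand is $O(M_k^2/k^2)$. This interval therefore contributes $O(\eta M_k^2\langle k\rangle^{-K})$. On $|\xi|\le1/2$ we use (10) and $|S(\xi/\lambda_j)|\le\lambda_j/|\xi|$, and get $O(\lambda_jM_0^2)$. By (6), the whole integral is $O(\eta\|E\|^2)$.

Summing over $j$ and over the colors gives $Z\lesssim\eta Y$. So (4) reads
$$\Delta\ge\tfrac12V+2^{-K}Y-O(\sqrt{q\eta})\,(V+Y).$$
For small $c_m$ this contradicts $\Delta<0$. Hence *(1) is $q$-common whenever $q\eta\le c_m$.*

**With Many Colors, It Can:** We make the transform of one color nearly vanish on a band of frequencies. That color can then oscillate strongly at a matching higher frequency almost for free, while the other colors profit from the opposite oscillation.

Let $\Omega$ be a finite set of positive rationals. For $\omega\in\Omega$ let $g_\omega\in C_c^\infty(0,1)$ be real, and put $g_\omega=0$ for $\omega\notin\Omega$. Define
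$$f_N(x)=\sum_\omega\frac{g_\omega(x)\sin(2\pi\omega Nx)}{\pi\omega N},\qquad\text{so that}\qquad \hat f_N(\theta)=\sum_\omega\frac{\hat g_\omega(\theta-\omega N)-\hat g_\omega(\theta+\omega N)}{2\pi i\omega N}.$$
Call the numbers $s=\omega/\lambda_j$, with $\omega\in\Omega$ and $0\le j\le m$, *centers*. For each center put
$$I_s(\tau)=\int_{\mathbb R}\Big(\prod_{j=0}^m\big|\Gamma(\lambda_j\xi)+\tau\hat g_{s\lambda_j}(\lambda_j\xi)\big|^2-\prod_{j=0}^m|\Gamma(\lambda_j\xi)|^2\Big)d\xi .$$
Let $N\to\infty$ through integers that make every $s\lambda_jN$ an integer. Then, for fixed real $\tau$,
$$(2\pi N)^K(\lambda_1\cdots\lambda_m)^2\big(t(1+\tau f_N)-t(1)\big)\longrightarrow2\sum_ss^{-K}I_s(\tau), \tag{11}$$
where the sum is over distinct centers.

Indeed, the integrand of $t(1+\tau f_N)-t(1)$ is even. It is a sum of products of bounded factors, and each product contains a translate of a Schwartz function $\hat g_\omega$ or of its conjugate. So the $\theta>0$ at distance more than $\sqrt N$ from every $sN$ contribute $o(N^{-K})$. For $\theta=sN+\xi$ with $|\xi|\le\sqrt N$, every factor is $O(1/N)$, and
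$$2\pi is\lambda_jN\,(S+\tau\hat f_N)(\lambda_j\theta)\to\Gamma(\lambda_j\xi)+\tau\hat g_{s\lambda_j}(\lambda_j\xi).$$
Translates centered elsewhere are negligible in this window. Dominated convergence gives (11).

Take $\varphi_1=1+f_N$ and $\varphi_2=\dots=\varphi_q=1-f_N/(q-1)$. These are nonnegative for large $N$. By (11), equation (1) is not $q$-common if
$$\sum_ss^{-K}J_s<0,\qquad\text{where}\quad J_s=I_s(1)+(q-1)\,I_s\Big(\frac{-1}{q-1}\Big). \tag{12}$$

We need two ingredients.

*The notch.* Given an integer $p\ge1$, fix a real $\kappa\in C_c^\infty(0,1)$ with $\int\kappa=1$ and $\int x^l\kappa(x)\,dx=0$ for $1\le l<p$. For $0<\delta<1$ let
$$\nu(x)=\delta^{-1}\big(\kappa((1-x)/\delta)-\kappa(x/\delta)\big).$$
Then $\hat\nu(\xi)=e^{-2\pi i\xi}\hat\kappa(-\delta\xi)-\hat\kappa(\delta\xi)$. With constants independent of $\delta$, it follows that
$$|\hat\nu|\lesssim1,\qquad|\Gamma(\xi)+\hat\nu(\xi)|\lesssim|\delta\xi|^p,\qquad\int|\xi|^l|\hat\nu(\xi)|\,d\xi\lesssim\delta^{-l-1}\quad(0\le l\le 2m). \tag{13}$$

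*The peak.* Let $b$ be large. Fix $h\in C_c^\infty(-\frac12,\frac12)$ with $0\le h\le h(0)=1$, and let
$$\gamma(x)=(-4)^{-m}\,b\,h\big(b(x-\Lambda)\big),\qquad\Pi(\xi)=\prod_{j=1}^m|\Gamma(\lambda_j\xi)|^2\le4^m .$$
Then $|\hat\gamma(\xi)|\le|\hat h(\xi/b)|\le1$, where $\hat h$ is the transform over $\mathbb R$. The function $\Gamma\Pi$ is the transform of a finite signed measure on $b^{-1}\mathbb Z$. Its only atom in the support of $\gamma$ is at $\Lambda$, and has mass $(-1)^m$. Thus $\int\hat\gamma\,\overline\Gamma\,\Pi=4^{-m}b$, while $\int|\hat\gamma|^2\Pi\le4^m\|\gamma\|^2\le4^{-m}b$. Hence
$$\int\big(|\Gamma-\hat\gamma|^2-|\Gamma|^2\big)\Pi\ \le\ -4^{-m}b. \tag{14}$$

Choose $\Omega=\{\lambda_1,1\}$, $g_{\lambda_1}=\nu$ and $g_1=(q-1)\gamma$. Constants may now depend on $a_1,\dots,a_m$ and $p$, but not on $b$, $q$ or $\delta$. For large $b$ there are four kinds of centers.

**Case I:** $s=\lambda_1$. Only the factor $j=0$ is perturbed, and the linear terms in $J_s$ cancel. Since $\Pi(\xi)\lesssim|\xi/b|^{2m}$, (13) gives
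$$s^{-K}J_s=s^{-K}\frac q{q-1}\int|\hat\nu|^2\,\Pi\ \lesssim\ b^2\delta^{-(K-1)} .$$

**Case II:** $s=a_1/a_j\ne1$. The perturbed factors are those with index $l\ge1$ and $a_l=a_j$, and they carry the notch. The integrand of $J_s$ is $O(|\hat\nu(\lambda_j\xi)|)$, so $s^{-K}J_s=O(b/\delta)$.

**Case III:** $s=b/a_j$. Again the perturbed factors are those with $l\ge1$ and $a_l=a_j$, but now they carry the peak. The integrand is $O(q^{2m}|\hat\gamma(\lambda_j\xi)|)$. So $J_s=O(q^{2m}b^2)$, and $s^{-K}J_s=O((q/b)^{2m})$.

**Case IV:** $s=1$. The factor $j=0$ carries the peak, and the factors with $a_j=a_1$ carry the notch. The integrand of $J_1$ is
$$|\Gamma+(q-1)\hat\gamma|^2\,\Pi_++(q-1)|\Gamma-\hat\gamma|^2\,\Pi_--q|\Gamma|^2\Pi ,$$
where $\Pi_+$ and $\Pi_-$ are the perturbed products over $j\ge1$ for $\tau=1$ and $\tau=-1/(q-1)$. By (13),
$$\Pi_+=\Pi+O(|\hat\nu(\lambda_1\xi)|),\qquad\Pi_-=\Pi+O(|\hat\nu(\lambda_1\xi)|/q),\qquad\Pi_+\lesssim|\delta\xi/b|^{2p}.$$
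The integrand therefore equals
$$(q-1)\big(|\Gamma-\hat\gamma|^2-|\Gamma|^2\big)\Pi+O(|\hat\nu(\lambda_1\xi)|)+O\big(q^2|\hat h(\xi/b)|\,|\delta\xi/b|^{2p}\big).$$
By (14), $J_1\le-4^{-m}(q-1)b+O(b/\delta+q^2b\,\delta^{2p})$.

Adding the four cases,
$$\sum_ss^{-K}J_s\le-4^{-m}(q-1)b+O\big(b^2\delta^{-(K-1)}+(q/b)^{2m}+q^2b\,\delta^{2p}\big).$$
Given $0<\varepsilon<1/m$, take $q=\lceil b^{1+\varepsilon}\rceil$, $\delta=b^{-\varepsilon/K}$ and $p=\lceil K/\varepsilon\rceil$. The negative term has order $b^{2+\varepsilon}$. The errors are $O(b^{2+\varepsilon-\varepsilon/K}+b^2+b^{1+2\varepsilon})$. So (12) holds for all large $b$, and we have proved both halves of the following theorem.

**The Final Score:** *For each $m\ge1$ there is $c_m>0$ with the following property. Let $a_1,\dots,a_m$ be positive integers, with maximum $A$. Equation (1) is $q$-common whenever*
$$q\ \le\ c_m\,\frac{(a_1\cdots a_m)^2}{A^{2m+1}}\;b .$$
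*For every $\varepsilon>0$ and all $b\ge b_0(\varepsilon,a_1,\dots,a_m)$, it is not $q$-common for any $q\ge b^{1+\varepsilon}$. In particular, $q^*=b^{1+o(1)}$.*

The answer to the Problem is therefore yes, for every $q\ge2$ and in every even number $K\ge4$ of variables. One can take $q'=q^{1+o(1)}$. We have not removed the factor $b^{o(1)}$, nor decided whether every positive integer occurs as a threshold.

**An Extension:** *Among four-variable equations with nonzero coefficients of both signs, only $x+y=z+w$ (up to scaling and renaming) is $q$-common for all $q$.*

For an additive tuple, convexity gives $\sum_c|\hat\varphi_c|^K\ge q|S|^K$, so $\Delta\ge0$ for every $q$. This is the argument of [CE] with $q$ colors in place of two.

A four-variable equation whose coefficients do not split into two pairs with sum zero is not 2-common. This is the theorem of Fox, Pham and Zhao [FPZ] over $\mathbb F_p$, transferred to $[1,n]$ by [CE, Lemma 2.1]. Nor is $x+2y=z+2w$ 2-common, by the proof of [DMPT, Theorem 1.1]. There remains (1) with $m=1$ and $\lambda=a_1/b<1$, $\lambda\ne1/2$.

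Fix a real $h_0\in C_c^\infty(0,1)$ with $h_0(\lambda)=1$ and $h_0(1-\lambda)=0$. Take $p=2$ and
$$\Omega=\{\lambda,1,1/\lambda\},\qquad g_\lambda=g_{1/\lambda}=\nu,\qquad g_1=-\delta^{-2}h_0 .$$
As $q\to\infty$, $J_s$ tends to $J_s^\infty=I_s(1)-I_s'(0)$. Constants may now depend on $\lambda$. The centers $\lambda$ and $\lambda^{-2}$ involve only a notch, and give $J_s^\infty=O(1/\delta)$.

At the centers $1$ and $1/\lambda$, one factor carries $g_1$ and the other a notch. By (13), the part of $I_s(1)$ involving $g_1$ is $O(\delta^{-4}\cdot\delta^4)$. So up to $O(1/\delta)$, only the term of $-I_s'(0)$ involving $g_1$ remains. For $s=1$ this term is
$$-2\,\mathrm{Re}\int\hat g_1(\xi)\overline{\Gamma(\xi)}\,|\Gamma(\lambda\xi)|^2d\xi=-2\big(g_1(1-\lambda)-g_1(\lambda)\big)=-2\delta^{-2}.$$
For $s=1/\lambda$ it is a combination of values of $g_1$ on $\{0,1\}+\{0,\pm1/\lambda\}$, all of which vanish. Thus $\sum_s s^{-4}J_s^\infty=-2\delta^{-2}+O(1/\delta)$. Choosing $\delta$ small and then $q$ large gives (12). ∎

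**Note:** The closest earlier work is [DMPT], which studies (1) for $m=1$ and two colors through a quadratic form, and reports numerical evidence that its limiting kernel is positive semidefinite when $b/a_1$ is large. The formal definition of commonness there has no $o(1)$ term; we use the asymptotic definition of [CE] and [W] throughout. For graphs, dependence on the number of colors was established in [JST] and [KNNVW]. The device of treating one color specially and sharing the rest equally among the others comes from that setting.
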